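\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\tn{\tilde\nabla}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cK{\mathcal K}
\def\cU{\mathcal U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title[A criterion for the Hamiltonian property]{A criterion for the Hamiltonian property of non-diagonalisable integrable systems of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an integrable system of hydrodynamic type with Jordan blocks to have a Dubrovin-Novikov-Ferapontov Hamiltonian structure with formal non-local tail. A block of size $m$ determines a scalar operator of degree $m$, and the Hamiltonian structures are in bijection with the multipliers that make these operators self-adjoint. At a generic point their existence is decided by a finite linear system. Under a Levi condition, satisfied by all Darboux-Tsarev systems, the tail can be chosen convergent, and the first obstruction is the failure of certain projective curves to be self-dual. For blocks of size at most three the criterion is explicit. In particular, the delta-functional reductions of the soliton gas equation are Hamiltonian for every analytic interaction kernel.
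\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The subject of this paper is the Hamiltonian property of systems
\begin{equation}\label{sys}
u^i_t=V^i_j(u)u^j_x,\qquad i\in\{1,\dots,n\},
\end{equation}
whose matrix consists of $r$ Toeplitz blocks of sizes $m_1,\dots,m_r$,
\[
V_{(\alpha)}=X^{1(\alpha)}+X^{2(\alpha)}N+\dots+X^{m_\alpha(\alpha)}N^{m_\alpha-1},
\]
where $N$ is the lower shift matrix. Such systems live on regular F-manifolds \cite{DH,LPR}. They include the delta-functional reductions of the kinetic equation for soliton gas \cite{FP}.

The metric $g$ of a Hamiltonian structure of hydrodynamic type \cite{DN,F} has to solve the Dubrovin-Novikov-Tsarev system
\begin{equation}\label{DNT}
g_{ik}V^k_j=g_{jk}V^k_i,\qquad \tn_iV^k_j=\tn_jV^k_i,
\end{equation}
where $\tn$ is its Levi-Civita connection. In the diagonal case \eqref{DNT} is solvable exactly when \eqref{sys} is integrable \cite{Ts}. Ferapontov conjectured that the curvature of every solution is then a finite or infinite quadratic expression in the symmetries, so that every solution defines a non-local Poisson bracket.

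Lorenzoni, Perletti and van Gemst extended Tsarev's theory to Jordan blocks in \cite{LPVG1,LPVG2,LPVG3}. In \cite{LPVG3} they proved that, for the class of Darboux-Tsarev systems, \eqref{DNT} has solutions depending on $r$ functions of one variable and $n-r$ functions of two variables. This leaves open which of these metrics define Poisson brackets, and whether any of them does. Arsie and Lorenzoni \cite{AL} showed that a Hamiltonian system \eqref{sys} is integrable. In the opposite direction, the results known to us concern particular families: a three-component example in \cite{LPVG3}, and soliton gas reductions with special kernels in \cite{VF1,VF2,V}.

We treat this converse problem for all analytic integrable systems \eqref{sys}. To a block of size $m$ we attach a scalar \emph{characteristic operator}
\[
\cL=\delta^m+a_1\delta^{m-1}+\dots+a_m .
\]
Here $\delta$ is a constant vector field, and the $a_j$ are pseudodifferential operators along the unit vector field, computed from $V$ by differentiations and algebraic operations. We prove the following.
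\begin{itemize}
\item Hamiltonian structures with formal tail correspond bijectively to choices, for every block, of a \emph{multiplier} $Q$ making $Q^*\cL$ self-adjoint (Theorem \ref{thm:main}).
\item Equations \eqref{DNT} are the beginning of an infinite chain of linear equations. At a generic point the first $2\max m_\alpha$ equations of the chain decide which metrics are Hamiltonian (Theorem \ref{thm:finite}).
\item A multiplier can exist only if $\ord a_j\le j-2$ for $j\ge2$. This condition is sufficient when $m\ge3$ and $a_m$ is elliptic of order $m-2$ (Theorem \ref{thm:nondeg}).
\item If all the $a_j$ have order at most $0$ we say that the system is of \emph{Levi type}. Every Darboux-Tsarev system is of this type. The tail can then be chosen convergent, so the criterion produces genuine Poisson brackets. Their metrics depend on finitely many functions of \emph{one} variable (Theorem \ref{thm:conv}).
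\item A block of Levi type defines curves in $\mathbb P^{m-1}$. Their self-duality is necessary for the existence of a multiplier. It is sufficient for $m\le3$ (Theorem \ref{thm:dual}), but not for $m=4$.
\end{itemize}
Blocks of size one impose no condition, as Ferapontov's conjecture predicts. Our concern is with the larger blocks, where integrability is no longer enough. The limits of the results should be stated at once. Existence is proved in the analytic category, and outside the Levi type the tails are obtained only as formal series. The non-existence statements in Section \ref{sec:ex} hold for smooth structures with arbitrary tails.

The proofs use several classical ideas. Regarding a Hamiltonian operator as a map from cosymmetries to symmetries is standard, see for instance \cite{KKV}. The splitting into blocks and the Levi condition come from the theory of hyperbolic operators of constant multiplicity \cite{Ch,Ka}. The factorisation in the Appendix is the Newton polygon method of the Hukuhara-Turrittin theory \cite{Wa}. For a single block, scalar linear equations related to the mKP hierarchy appear in \cite{XF}.

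The paper is organised as follows. Section 1 fixes the setting. In Section 2 we identify Hamiltonian structures with intertwining operators and restrict the problem to a plane. Section 3 contains the criterion, and Section 4 deals with systems of Levi type. Applications and examples are in Section 5. Two technical lemmas are proved in the Appendix.

\section{F-manifolds with compatible connection and Hamiltonian structures}

\subsection{Integrable systems}
We work near a point $p$ of a manifold $M$ of dimension $n\ge2$, and \eqref{sys} is real analytic. In the canonical coordinates $u^{i(\alpha)}$ of \cite{DH} the product and its unit are
\[
\d_{i(\alpha)}\circ\d_{j(\beta)}=\delta_{\alpha\beta}\,\d_{(i+j-1)(\alpha)},\qquad e=\sum_\alpha\d_{1(\alpha)},
\]
with $\d_{k(\alpha)}=0$ for $k>m_\alpha$. All matrices refer to this frame. We write $C_Y$ for the matrix of $Y\circ$, so that $V=C_X$. As in \cite{LPVG3} we assume
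\begin{equation}\label{nondeg}
X^{1(\alpha)}\ne X^{1(\beta)}\ \text{ for }\alpha\ne\beta,\qquad X^{2(\alpha)}\ne0\ \text{ for }m_\alpha\ge2 .
\end{equation}
Then $V$ is cyclic. The matrices commuting with $V$ are the $C_Y$, and they are polynomials in $V$.

We use the following facts from \cite{LPVG1} and \cite[Proposition 1.9, Appendix A]{LPVG3}. There is a unique torsionless connection $\nabla$ with $\nabla e=0$ and $d_\nabla V=0$. The covariant derivative $\nabla c$ of the product is symmetric in its lower indices. The \emph{symmetries} of \eqref{sys} are the vector fields $Y$ with $d_\nabla C_Y=0$. The system is called \emph{integrable} if the curvature of $\nabla$ satisfies
\begin{equation}\label{3RC}
C_YR(Y',Y'')+C_{Y'}R(Y'',Y)+C_{Y''}R(Y,Y')=0 .
\end{equation}
This is assumed from now on.

Fix distinct real numbers $\lambda_\alpha$. Choose affine coordinates $(\xi,\eta_2,\dots,\eta_n)$ centred at $p$ such that
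\[
\d:=\d_\xi=e,\qquad \d_{\eta_2}=Z:=\sum_\alpha\big(\lambda_\alpha\d_{1(\alpha)}+\d_{2(\alpha)}\big).
\]
Indices $a,b$ run over $2,\dots,n$. We put $\d_a=\d_{\eta_a}$, $C_a=C_{\d_a}$ and $\nabla_a=\d_a-B_a$. Note that $\nabla_e=\d$. Define
\[
L_a=C_a\d+B_a,\qquad D_a=\d_a-L_a .
\]
The symmetry of $\nabla c$ gives
\begin{gather*}
d_\nabla C_Y(\d_a,e)=D_aY,\qquad d_\nabla C_Y(\d_a,\d_b)=C_bD_aY-C_aD_bY,\\
[D_a,D_b]=R(\d_a,\d_b)+C_aR(\d_b,e)+C_bR(e,\d_a).
\end{gather*}
So the symmetries are the solutions of $D_aY=0$, and \eqref{3RC} says that the $D_a$ commute. By the Cauchy-Kovalevskaya theorem, a symmetry can be prescribed as an arbitrary analytic function on the $\xi$-axis and is determined by it (cf.\ \cite{AL}).

We drop the index $a$ when $a=2$. Thus $\eta=\eta_2$, $L=C\d+B$ and $C=\bigoplus(\lambda_\alpha+N)$. The $(\xi,\eta)$-plane through $p$ is denoted by $\Sigma$.

\subsection{Hamiltonian structures}
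Let $g$ be a metric, $G=g^{-1}$, and let $\tilde R$ be its curvature. By \cite{F}, the operator
\begin{equation}\label{Fer}
P^{ij}=g^{ij}\d_x-g^{is}\tilde\Gamma^j_{sk}u^k_x+\sum_\nu\varepsilon_\nu(W_\nu u_x)^i\,\d_x^{-1}(W_\nu u_x)^j,\qquad\varepsilon_\nu=\pm1,
\end{equation}
defines a Poisson bracket when the $W_\nu$ commute, are $g$-symmetric, and satisfy
\begin{equation}\label{GC}
d_{\tn}W_\nu=0,\qquad \tilde R(Y,Y')G=\sum_\nu\varepsilon_\nu\big(W_\nu Y\otimes W_\nu Y'-W_\nu Y'\otimes W_\nu Y\big).
\end{equation}
We always assume these conditions, and we allow countably many $W_\nu$. The operator is \emph{smooth} if $g$ is smooth and $\sum\|W_\nu\|^2_{C^k}<\infty$ for all $k$. It is \emph{analytic} if the data are holomorphic on a fixed complex neighbourhood of $p$ and $\sum\sup|W_\nu|^2<\infty$ there. Ferapontov's verification of the Jacobi identity is termwise and applies to such sums.

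We call $P$ a \emph{Hamiltonian structure} of \eqref{sys} if $Vu_x=P\,dh$ for some $h$. This means that there is an $\ell^2$-valued function $f=(f_\nu)$ with
\begin{equation}\label{ham}
V=\tn\grad h+\sum_\nu\varepsilon_\nu f_\nu W_\nu,\qquad df_\nu=dh(W_\nu\,\cdot\,).
\end{equation}

Suppose that $g$ solves \eqref{DNT} and put $SY=\tn_Ye$. Adding a term $S(Y\circ Y')$ to a connection changes neither its torsion nor the covariant differential of any $C_Y$. By the uniqueness of $\nabla$ we get, as in \cite[Theorem 4.7]{LPVG3},
\begin{equation}\label{S}
\tn_YY'=\nabla_YY'+S(Y\circ Y'),\qquad d_{\tn}C_Y=d_\nabla C_Y .
\end{equation}

The next lemma is essentially known \cite{F,AL}.

\begin{lemma}\label{lem:ham}
$P$ is a Hamiltonian structure of \eqref{sys} if and only if $g$ solves \eqref{DNT} and $W_\nu=C_{Y_\nu}$ for symmetries $Y_\nu$.
\end{lemma}
\begin{proof}
The conditions on $P$ say that the connection
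\[
\hat\nabla(\zeta,f)=\Big(\tn\zeta+\sum\varepsilon_\nu f_\nu W_\nu,\ df_\nu-g(W_\nu\,\cdot\,,\zeta)\Big)
\]
on $TM\oplus\ell^2$ is flat. Equation \eqref{ham} reads $(V,0)=\hat\nabla(\grad h,f)$. It is solvable if and only if the form $(V,0)$ is closed and $V$ is $g$-symmetric; the second condition is what makes $\zeta$ a gradient. Together these amount to \eqref{DNT} and $[V,W_\nu]=0$. Now use the cyclicity of $V$ and \eqref{S}.
\end{proof}

The tail therefore enters only through $K(u,v)=\sum\varepsilon_\nu Y_\nu(u)\otimes Y_\nu(v)$. Expanding \eqref{Fer} in powers of $\d_x^{-1}$ involves only the Taylor series of $K$ along the diagonal. Let $\cO$ be the ring of analytic germs at $p$.

\begin{definition}
A \emph{formal Hamiltonian structure} is a pair $(g,K)$, where $g$ is an analytic solution of \eqref{DNT} and $K(u,v)$ is a matrix of formal series in $v-u$ with coefficients in $\cO$, such that $K(v,u)=K(u,v)^T$, $K$ is a symmetry in each argument, and
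\begin{equation}\label{gauss}
\tilde R(Y,Y')G=C_YK(u,u)C_{Y'}^T-C_{Y'}K(u,u)C_Y^T .
\end{equation}
\end{definition}

An analytic Hamiltonian structure gives a formal one. A smooth structure does too, if $\cO$ is replaced by the ring of formal power series at $p$. Our derivations of necessary conditions are algebraic and remain valid over that ring.

\begin{lemma}\label{lem:squares}
If $K(\xi e,\xi'e)$ is a convergent series, then $(g,K)$ comes from an analytic Hamiltonian structure.
\end{lemma}
\begin{proof}
Write $K(\xi e,\xi'e)=\sum\kappa_{IJ}\,y_I(\xi)\otimes y_J(\xi')$, where $y_I$ runs over the monomials $(\xi/\varrho)^k\d_{i(\alpha)}$. For small $\varrho$ we have $\sum|\kappa_{IJ}|<\infty$. By the linear Cauchy-Kovalevskaya theorem, the symmetries $Y_I$ with data $y_I$ are holomorphic and uniformly bounded on a fixed neighbourhood of $p$. Uniqueness in the Cauchy problem gives
\[
K=\sum\kappa_{IJ}\,Y_I\otimes Y_J=\tfrac14\sum\kappa_{IJ}\big((Y_I+Y_J)^{\otimes2}-(Y_I-Y_J)^{\otimes2}\big).
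\]
Absorbing $\frac12|\kappa_{IJ}|^{1/2}$ into the vector fields, we obtain an analytic tail. It satisfies \eqref{GC} by \eqref{S} and \eqref{gauss}, and Lemma \ref{lem:ham} applies.
\end{proof}

\section{Hamiltonian structures as intertwining operators}

\subsection{Intertwiners}
Let $\Psi=\cO((\d^{-1}))$ be the ring of formal pseudodifferential operators, and $\Psi^k$ the set of those of order at most $k$. The formal adjoint $*$ includes transposition of matrices. An operator is \emph{elliptic} if its leading coefficient is invertible at $p$. For a matrix $\cP$ over $\Psi$ put $\ad_a\cP=C_a\cP-\cP C_a^T$ and
\begin{equation}\label{Da}
\begin{aligned}
\cD_a\cP&=\d_a(\cP)-L_a\cP-\cP L_a^*\\
&=\d_a(\cP)-(\ad_a\cP)\,\d-C_a\d_\xi(\cP)-B_a\cP-\cP B_a^T .
\end{aligned}
\end{equation}
The maps $\cD_a$ commute with each other, because the $D_a$ do, and they commute with $*$.

\begin{definition}
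An \emph{intertwiner} is a skew-adjoint elliptic operator $\cP$ of order $1$ such that $\cD_a\cP=0$ for all $a$.
\end{definition}

We identify $\cK=\sum_{j\ge0}k_j\d^{-j-1}$ with its \emph{kernel} $K(\xi,\xi')=\sum k_j(\xi)(\xi-\xi')^j/j!$. The $\eta_a$ are parameters here. The kernel of $Y\d^{-1}Y'^T$ is $Y(\xi)Y'(\xi')^T$, and $\cK$ is skew-adjoint if and only if $K(\xi',\xi)=K(\xi,\xi')^T$. Checking on such products, which suffices, we find
\begin{equation}\label{DK}
\cD_a\cK=-\ad_aK(\xi,\xi)+\cK_a ,
\end{equation}
where the kernel of $\cK_a$ is the left-hand side of the equation
\begin{equation}\label{kernel}
\d_aK-C_a\d_\xi K-(\d_{\xi'}K)C_a^T-B_a(\xi)K-KB_a(\xi')^T=0 .
\end{equation}

\begin{proposition}\label{prop:inter}
The map $(g,K)\mapsto G\tn_e+\cK$ is a bijection between formal Hamiltonian structures and intertwiners. Here $\cK$ has as kernel the restriction of $K(u,v)$ to $v-u\in\mathbb Re$.
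\end{proposition}
\begin{proof}
An elliptic operator of order $1$ can be written uniquely as $\cP=G(\d-S^T)+\cK$. Define a torsionless connection $\tn$ from this $S$ by the first formula in \eqref{S}. Then $\d-S^T$ is $\tn_e$ acting on covectors. Skew-adjointness of $\cP$ means that $G=G^T$, $\tn_eG=0$ and $\cK^*=-\cK$. Assume this.

The terms containing $S$ cancel in the identities
\[
\d_a-L_a=\tn_a-\tn_eC_a\ \text{ on vectors},\qquad \d_a+L_a^*=\tn_a-C_a^T\tn_e\ \text{ on covectors}.
\]
We have $\cD_a\cP=(\d_a-L_a)\cP-\cP(\d_a+L_a^*)$ and $G\tn_e=\tn_eG$. With \eqref{DK} this gives
\begin{equation}\label{key}
\cD_a\cP=-\tn_e(\ad_aG)\tn_e+\tn_e\,(\tn_aG)+\big(\tilde R(\d_a,e)G-\ad_aK(\xi,\xi)\big)+\cK_a ,
\end{equation}
where the products are compositions of operators. The four terms have orders $2$, $1$, $0$ and less than $0$. So $\cP$ is an intertwiner if and only if each of them vanishes.

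The first two vanish if and only if all $C_Y$ are $g$-symmetric and $\tn$ is the Levi-Civita connection of $g$. By \eqref{S} this holds exactly when $g$ solves \eqref{DNT} and $S=\tn e$.

The third term gives \eqref{gauss} for $Y'=e$, and this case implies the general one. Indeed, for a symmetry $W$ the identity $d_{\tn}^2C_W(Y,Y',e)=0$ reads
\[
\tilde R(Y,Y')W=\tilde R(Y,e)C_{Y'}W-\tilde R(Y',e)C_YW,
\]
and symmetries span the tangent spaces. It remains to use $C_YG=GC_Y^T$.

The last term gives \eqref{kernel}, which holds for the restriction of any $K$ that is a symmetry in both arguments. Conversely, since the $D_a$ commute, a solution of \eqref{kernel} extends uniquely to a series $K(u,v)$ that is a symmetry in $v$. Then $D_a^{(u)}K$ is a symmetry in $v$ and vanishes for $v-u\in\mathbb Re$, by \eqref{kernel}. Hence it vanishes. Finally $K(v,u)^T=K(u,v)$, by the uniqueness of the extension.
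\end{proof}

\subsection{Restriction to a plane}
An \emph{intertwiner on $\Sigma$} is a skew-adjoint elliptic solution of order $1$ of the single equation $\cD\cP=0$, with coefficients defined on $\Sigma$.

\begin{proposition}\label{prop:plane}
Every intertwiner on $\Sigma$ extends uniquely to an intertwiner on $M$. A solution of \eqref{DNT} is determined by the values of its matrix on $\Sigma$.
\end{proposition}
\begin{proof}
Since $C$ is cyclic, $C_a$ is a polynomial in $C$ with constant coefficients. Left multiplication by $C$ commutes with right multiplication by $C^T$. Hence $\ad_a=\Theta_a\ad$ for a constant linear map $\Theta_a$ on matrices. By \eqref{Da}, the map $\cD_a-\Theta_a\cD$ does not raise the order.

Let $a\ge3$ and suppose that $\cP$ has been constructed on $\eta_a=\dots=\eta_n=0$. Extend it in $\eta_a$ by solving $(\cD_a-\Theta_a\cD)\cP=0$. This is a sequence of Cauchy-Kovalevskaya problems, one for each coefficient of $\cP$, and the solution has order $1$.

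The operator $F=\cD\cP$ satisfies $\cD_aF=\cD\,\Theta_aF$ and vanishes for $\eta_a=0$. So all its $\eta_a$-derivatives vanish there, and $F=0$. Therefore $\cD_a\cP=0$. The same argument applied to $\cD_a(\cD_b\cP)=0$ gives $\cD_b\cP=0$ for $b<a$. It also gives uniqueness and, applied to $\cP+\cP^*$, skew-adjointness.

If $g$ solves \eqref{DNT}, then all $\cD_a(G\tn_e)$ have order at most $0$ by \eqref{key}. So $G$ solves the first of the above Cauchy-Kovalevskaya problems for every $a$. This proves the last claim.
\end{proof}

From now on all coefficients are germs on $\Sigma$.

\section{The criterion}

\subsection{Characteristic operators}
Superscripts $d$ and $o$ denote the block-diagonal part of a matrix and the remaining part.

\begin{lemma}\label{lem:split}
There are unique operators $T=1+T'$ and $\Lambda$, with $T'=(T')^o$ of order at most $-1$ and $\Lambda=\Lambda^d$, such that $\d_\eta(T)=LT-T\Lambda$. Moreover
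\[
\Lambda=\bigoplus_\alpha(\lambda_\alpha\d+A_\alpha),\qquad A_\alpha=N\d+B_{\alpha\alpha}+O(\d^{-1}).
\]
\end{lemma}
\begin{proof}
The two parts of the equation are
\[
\Lambda=C\d+B^d+(B^oT')^d,\qquad \d_\eta(T')=B^o+C\d\,T'+B^dT'+(B^oT')^o-T'\Lambda .
\]
The second one expresses the commutator of $C$ with each coefficient of $T'$ in terms of the previous coefficients. This commutator is invertible on off-diagonal blocks.
\end{proof}

Substituting $\cP=T\cP'T^*$ replaces $L$ by $\Lambda$ in $\cD$. A solution of $\cD\cP=0$ then has $\cP'$ block-diagonal, because the leading coefficient of $(\cP')^o$ would lie in the kernel of $\ad$. On the block $\alpha$ the equation becomes
\begin{equation}\label{block}
\dot\cP_\alpha=A_\alpha\cP_\alpha+\cP_\alpha A_\alpha^* ,
\end{equation}
where the dot denotes differentiation of the coefficients along
\[
\delta_\alpha=\d_\eta-\lambda_\alpha\d_\xi .
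\]
Thus an intertwiner is an $r$-tuple of skew-adjoint elliptic solutions of \eqref{block} of order $1$.

Fix a block and drop $\alpha$. Let $\Psi[\delta]$ be the ring defined by $\delta a=a\delta+\dot a$, with $\delta^*=-\delta$. It acts on rows by $\delta\cdot\mathsf r=\dot{\mathsf r}+\mathsf rA$. Put $\mathsf r_0=(0,\dots,0,1)$ and $\mathsf r_i=\delta^i\cdot\mathsf r_0$. Then $\mathsf r_i=\mathsf r_0N^i\d^i$ modulo $\Psi^{i-1}$. So the matrix $\mathsf U$ with rows $\mathsf r_0,\dots,\mathsf r_{m-1}$ is $\mathrm{diag}(1,\d,\dots,\d^{m-1})$ times an elliptic operator of order $0$, and $\mathsf r_m$ has order at most $m-1$.

\begin{definition}
The \emph{characteristic operator} of the block is the unique
\[
\cL=\delta^m+a_1\delta^{m-1}+\dots+a_m,\qquad a_j=\sum_{k\le j-1}a_{j,k}\d^k\in\Psi^{j-1},
\]
such that $\cL\cdot\mathsf r_0=0$. A \emph{multiplier} of $\cL$ is an operator $Q=\sum_{j=0}^{m-1}q_j\delta^j$, with $q_j\in\Psi^{-m-j}$ and $q_0$ elliptic of order $-m$, such that
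\[
Q^*\cL=\cL^*Q .
\]
\end{definition}

In other words, $\cL$ is the equation for the last component of a solution of $\dot Y=AY$. Its companion matrix $\mathsf A$ satisfies $\dot{\mathsf U}+\mathsf UA=\mathsf A\mathsf U$.

\subsection{Multipliers and Hamiltonian structures}

\begin{theorem}\label{thm:main}
The formal Hamiltonian structures of an integrable system \eqref{sys} are in bijection with the $r$-tuples $(Q_1,\dots,Q_r)$, where $Q_\alpha$ is a multiplier of $\cL_\alpha$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:inter} and \ref{prop:plane} and Lemma \ref{lem:split}, it is enough to consider one equation \eqref{block}. Write $\cP^{-1}=\Omega=\mathsf U^*\omega\,\mathsf U$, with $\omega=(\omega_{ij})_{0\le i,j<m}$. The conditions on $\cP$ become
\begin{equation}\label{omega}
\dot\omega+\mathsf A^*\omega+\omega\mathsf A=0,\qquad\omega^*=-\omega,\qquad\ord\omega_{ij}\le-1-i-j,
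\end{equation}
together with the ellipticity of $\Omega$. The coefficient $\Omega_0$ of $\d^{-1}$ in $\Omega$ satisfies $N^T\Omega_0=\Omega_0N$, so it is a triangular Hankel matrix. It is invertible if and only if $\omega_{m-1,0}$ is elliptic of order $-m$.

Identify a finite array $(f_{ij})$ over $\Psi$ with the expression $f[\psi,\phi]=\sum(\delta^i\psi)^*f_{ij}\,\delta^j\phi$ in two indeterminates. Total differentiation is the injective map $(f_{ij})\mapsto(\dot f_{ij}+f_{i-1,j}+f_{i,j-1})$. Integration by parts shows that its image consists of the arrays with $\sum(-\delta)^if_{ij}\delta^j=0$.

For a skew-adjoint $\omega$ and $Q=\sum_j\omega_{m-1,j}\delta^j$, the Leibniz rule gives
\begin{equation}\label{green}
\delta\big(\omega[\psi,\phi]\big)=(\dot\omega+\mathsf A^*\omega+\omega\mathsf A)[\psi,\phi]+(\cL\psi)^*Q\phi-(Q\psi)^*\cL\phi .
\end{equation}
If \eqref{omega} holds, the last two terms form a total derivative. Hence $Q^*\cL=\cL^*Q$, and $Q$ determines $\omega$.

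Conversely, let $Q$ be a multiplier. Then $f=(\cL\psi)^*Q\phi-(Q\psi)^*\cL\phi$ is the total derivative of a unique array $\omega$. The array $f$ is skew-adjoint, its indices are at most $m$, and $\ord f_{ij}\le-i-j$. So $\omega$ is skew-adjoint and its indices are at most $m-1$. By descending induction on $i$, the recursion
\begin{equation}\label{rec}
\omega_{i-1,j}=f_{ij}-\dot\omega_{ij}-\omega_{i,j-1}
\end{equation}
gives $\omega_{m-1,j}=q_j$ and $\ord\omega_{ij}\le-1-i-j$. The differential equation in \eqref{omega} now follows from \eqref{green}.
\end{proof}

\subsection{Finite determinacy}
In this subsection we also use operators with complex coefficients and exponents in $\frac1q\mathbb Z$, for some positive integer $q$. The adjoint extends to them as an anti-automorphism by $(\d^s)^*=e^{\mathrm i\pi s}\d^s$.

\begin{definition}
The point $p$ is \emph{non-turning} if each characteristic operator has a factorisation
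\[
\cL=(\delta-\mu_m)\cdots(\delta-\mu_1),\qquad\ord\mu_i<1,
\]
in which every $\mu_i+\mu_j^*$ of positive order is elliptic.
\end{definition}

By Lemma \ref{lem:factor} in the Appendix, the non-turning points contain a dense open subset of $M$. Put $\bar m=\max m_\alpha$.

\begin{theorem}\label{thm:finite}
Let $p$ be non-turning. A solution $g$ of \eqref{DNT} is the metric of a formal Hamiltonian structure if and only if there are matrices $P_0,P_{-1},\dots,P_{2-2\bar m}$ on $\Sigma$ such that
\begin{equation}\label{finite}
\ord\,\cD\big(G\d+P_0+P_{-1}\d^{-1}+\dots+P_{2-2\bar m}\d^{2-2\bar m}\big)\le2-2\bar m .
\end{equation}
A formal Hamiltonian structure exists if and only if this system of $2\bar m$ linear matrix equations has a solution on $\Sigma$ with $G$ symmetric and invertible.
\end{theorem}
\begin{proof}
Necessity follows by truncating an intertwiner. For sufficiency we show that, for every $F$ of order $k$, the equation $\cD\,\cU=F$ has a solution of order at most $k+2\bar m-2$. A solution of \eqref{finite} can then be corrected by an operator of order at most $0$ to an exact solution of $\cD\cP=0$. The skew-adjoint part of $\cP$ is an intertwiner on $\Sigma$ with leading coefficient $G$, and Proposition \ref{prop:plane} concludes.

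Pass to the gauge of Lemma \ref{lem:split}. On the off-diagonal blocks $\ad$ is invertible, so the equation has a solution of order $k-1$ there. On a diagonal block put $\mathsf s_0=\mathsf r_0$ and $\mathsf s_i=(\delta-\mu_i)\cdot\mathsf s_{i-1}$. Then $\mathsf s_m=0$, and for $i<m$ the rows $\mathsf s_i$ and $\mathsf r_i$ have the same leading term. For $w_{ij}=\mathsf s_i\,\cU\,\mathsf s_j^*$ the equation reads
\[
\dot w_{ij}-\mu_{i+1}w_{ij}-w_{ij}\mu_{j+1}^*=w_{i+1,j}+w_{i,j+1}+\mathsf s_iF\mathsf s_j^*,\qquad 0\le i,j<m,
\]
with $w_{mj}=w_{im}=0$. The last term has order at most $k+2m-2$. We solve by descending induction on $i+j$.

Each step is an equation $\dot w-\kappa w-[w,\mu_{j+1}^*]=f$, with $\kappa=\mu_{i+1}+\mu_{j+1}^*$. The commutator has lower order than $w$. If $\ord\kappa\le0$, the coefficients of $w$ are found successively from linear ordinary differential equations along $\delta$. Otherwise $\kappa$ is elliptic, and they are found successively by division. In both cases $\ord w\le\ord f$.

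The inverse of the matrix with rows $\mathsf s_i$ has order at most $0$, so $\ord\cU\le k+2m-2$. Finally, $\cD$ and $F$ are real and contain only integer powers of $\d$. We may therefore keep only the real, integer-power part of $\cU$.
\end{proof}

\subsection{The first obstruction and non-degenerate blocks}

\begin{theorem}\label{thm:nondeg}
\begin{itemize}
\item[(i)] If $\cL$ has a multiplier, then $\ord a_j\le j-2$ for $2\le j\le m$.
\item[(ii)] If these inequalities hold, $m\ge3$ and $a_{m,m-2}(p)\ne0$, then $\cL$ has a multiplier.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\hbar=\d^{-1}$ and $\tau=\hbar\delta$, so that $\hbar^*=-\hbar$ and $\tau^*=\tau$. We work in the ring $\Psi^0[\tau]$, which is commutative modulo $\hbar$. It contains $H=\hbar^m\cL$. The multipliers are the operators $\hbar^mQ$, where $Q\in\Psi^0[\tau]$ has degree less than $m$, has an invertible constant term, and annihilates
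\[
E(Q)=Q^*H-H^*Q .
\]

(i) Modulo $\hbar^2$ we have $H=\tau^m+\hbar\vartheta$ and $H^*=\tau^m-\hbar\vartheta$, with $\vartheta=\sum_ja_{j,j-1}\tau^{m-j}$. Hence
\[
E(Q)\equiv(Q^*-Q)\tau^m+[Q,\tau^m]+2\hbar\vartheta Q .
\]
The first two terms are divisible by $\hbar\tau^{m-1}$ modulo $\hbar^2$. So $\vartheta Q$ is divisible by $\tau^{m-1}$ modulo $\hbar$. Since $Q$ has an invertible constant term, $\vartheta$ is divisible by $\tau^{m-1}$.

(ii) Give $f\hbar^k\tau^l$ the weight $mk+2l$, and call the part of lowest weight of an element its leading form. For $f\in\cO$, the elements $[\tau,f]-\dot f\hbar$ and $[\hbar,f]$ have weights at least $m+2$ and $2m$. So a commutator raises the weight by at least $m-2>0$. On leading forms $\varphi,\chi$ it is given by $\hbar(\varphi_\tau\dot\chi-\dot\varphi\chi_\tau)$.

Leading forms thus lie in the commutative ring $\cO[\hbar,\tau]$, where $*$ acts by $\hbar\mapsto-\hbar$. A form that is even (odd) in $\hbar$ lifts to a self-adjoint (skew-adjoint) element of the same degree in $\tau$.

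Put $b=a_{m,m-2}$. By hypothesis the leading form of $H$ is $\pi=\tau^m+b\hbar^2$, and $H-H^*=2a_{1,0}\hbar\tau^{m-1}$ modulo weights greater than $3m-2$. We use two kinds of corrections.

(a) Let $q$ be self-adjoint, with leading form $\varphi$ of weight $2l$. Then $E(q)=[q,H]+(H-H^*)q$ has weight at least $3m-2+2l$. Its part of this weight is
\[
\hbar\big(\varphi_\tau\dot\pi-\dot\varphi\,\pi_\tau+2a_{1,0}\tau^{m-1}\varphi\big).
\]
If $\varphi\equiv f\tau^l$ modulo $\pi$, this is congruent modulo $\hbar\pi$ to
\[
\hbar\tau^{m-1+l}\big(-m\dot f+(2a_{1,0}-l\dot b/b)f\big).
\]

(b) If $q$ is skew-adjoint with leading form $\hbar\chi$, then $E(q)$ has leading form $-2\hbar\chi\pi$.

Start with $Q=f$, where $m\dot f=2a_{1,0}f$ and $f(p)=1$. Then $E(Q)$ has weight greater than $3m-2$. At any later stage $E(Q)$ is skew-adjoint and of degree at most $2m-1$ in $\tau$. Its leading form is odd in $\hbar$, so its weight is $3m-2+2l$ for some $l\ge1$. Since $b$ is invertible, this form is congruent to a multiple of $\hbar\tau^{m-1+l}$ modulo $\hbar\pi$.

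Solving a linear ordinary differential equation for $f$, we cancel it modulo $\hbar\pi$ by a correction of type (a). Using $\tau^m\equiv-b\hbar^2$, we choose $\varphi$ of degree less than $m$. What is left is $\hbar\chi\pi$ with $\deg_\tau\chi<m$, and it is cancelled by a correction of type (b). The corrections have degree less than $m$, and their weights are positive and tend to infinity. So their sum converges $\hbar$-adically and yields a multiplier.
\end{proof}

\begin{remark}
Case (ii) does occur. For one block of size $3$ take $\lambda=0$ and $\eta_3=u^3-u^3(p)$. The conditions $\nabla e=0$ and the symmetry of $\nabla c$ say that $Be=0$ and $B_3=NB+BN-C_{B\d_2}$. Then $[D_2,D_3]=0$ is a Cauchy-Kovalevskaya system for $B$. So $B|_\Sigma$ is an arbitrary analytic matrix with zero first column, and any symmetry satisfying \eqref{nondeg} can be taken as $X$. In terms of matrix units, $B|_\Sigma=E_{12}-E_{23}+E_{33}$ gives $\cL=\delta^3-\delta^2+\d$.
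\end{remark}

\section{Systems of Levi type}

\begin{definition}
A block is of \emph{Levi type} if $a_j\in\Psi^0$ for all $j$. Its \emph{principal operator} is then
\[
\ell=\delta^m+a_{1,0}\delta^{m-1}+\dots+a_{m,0}.
\]
The system is of Levi type if all its blocks are.
\end{definition}

The name refers to the classical condition for smooth well-posedness of the Cauchy problem \cite{Ch,Ka}. We shall not use that theory.

For such a block the companion matrix $\mathsf A$ has order $0$. The equation $\dot\omega+\mathsf A^*\omega+\omega\mathsf A=0$ is then a sequence of linear ordinary differential equations for the coefficients of $\omega$. An initial value on $\eta=0$ determines a unique solution, and this solution has the same order. The same holds for the equation $\dot w=\mathsf Aw+w\mathsf A^*$ satisfied by $w=\mathsf U\cP\mathsf U^*$. Consequently:
\begin{equation}\label{loss}
\text{an initial value of order $k$ gives a solution of \eqref{block} of order at most $k+2m-2$.}
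\end{equation}

\subsection{Convergence of the tail}

\begin{theorem}\label{thm:conv}
Let \eqref{sys} be integrable and of Levi type.
\begin{itemize}
\item[(i)] The metric of every formal Hamiltonian structure is the metric of an analytic Hamiltonian structure.
\item[(ii)] An analytic Hamiltonian structure exists if and only if every $\cL_\alpha$ has a multiplier, and if and only if \eqref{finite} has a solution with $G$ symmetric and invertible.
\item[(iii)] The metrics of the Hamiltonian structures are determined by at most $\sum m_\alpha^3$ functions of one variable.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\cP=G\tn_e+\cK$ be an intertwiner on $\Sigma$. Regard its kernel $K$ as a series in $z=\xi-\xi'$. By Lemma \ref{lem:goursat}, equation \eqref{kernel} with $a=2$ has a convergent solution $\tilde K$ such that
\[
\tilde K^o|_{z=0}=K^o|_{z=0},\qquad \tilde K^d|_{\eta=0}=\text{the Taylor polynomial in $z$ of degree $2\bar m-2$ of }K^d|_{\eta=0}.
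\]
We claim that $\Delta=\tilde K-K$ vanishes at $z=0$.

The operator with kernel $\Delta^d|_{\eta=0}$ has order at most $-2\bar m$. On block-diagonal operators, the map $\cU'\mapsto(T\cU'T^*)^d$ is the identity plus a map that lowers the order. So this operator equals $(T\cU'T^*)^d|_{\eta=0}$ for a block-diagonal initial value $\cU'$ of order at most $-2\bar m$. Extend $\cU'$ in $\eta$ by solving \eqref{block}. By \eqref{loss}, $\cU=T\cU'T^*$ is a solution of $\cD\,\cU=0$ of order at most $-2$.

The kernel of $\cU$ vanishes at $z=0$, solves \eqref{kernel}, and has the same Goursat data as $\Delta$. By the uniqueness in Lemma \ref{lem:goursat} it equals $\Delta$. This proves the claim.

Replace $\tilde K$ by $\frac12(\tilde K(\xi,\xi')+\tilde K(\xi',\xi)^T)$. By \eqref{DK} and the claim, $G\tn_e+\tilde\cK$ is an intertwiner on $\Sigma$. Its extension to $M$ has the metric $g$, by Proposition \ref{prop:plane}. Lemma \ref{lem:squares} now applies.

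(ii) The point $p$ is non-turning by Lemma \ref{lem:factor}. Apply (i) and Theorems \ref{thm:main} and \ref{thm:finite}.

(iii) The array $f$ in \eqref{rec} has order at most $-m$, hence so does $\omega$. The block $\Omega_0$ of $g|_\Sigma$ depends only on $\omega$ modulo $\Psi^{-2m}$. So it is determined by the coefficients of $\d^{-m},\dots,\d^{1-2m}$ in $\omega|_{\eta=0}$. These are $m$ matrices of size $m$ depending on $\xi$. Finally $g|_\Sigma$ determines $g$.
\end{proof}

\subsection{Self-dual curves}
Along each integral line of $\delta$, a fundamental system of solutions of $\ell$ defines a curve in $\mathbb P^{m-1}$. The adjoint $\ell^*$ defines the dual curve, formed by the osculating hyperplanes. We call $\ell$ \emph{self-dual} if
\begin{equation}\label{selfdual}
\ell^*\rho=(-1)^m\rho\,\ell
\end{equation}
for an invertible function $\rho$. This says that each curve is projectively equivalent, as a parametrised curve, to its dual \cite{Wi,OT}.

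Necessarily $m\dot\rho=2a_{1,0}\rho$. So \eqref{selfdual} means that the operator obtained from $\ell$ by conjugating away the term in $\delta^{m-1}$ is equal to $(-1)^m$ times its adjoint. This always holds for $m\le2$. For $m=3$ it says that the curves are conics.

\begin{theorem}\label{thm:dual}
If a block of Levi type has a multiplier, then $\ell$ is self-dual. For $m\le3$ the converse holds.
\end{theorem}
\begin{proof}
Let $q_0=\rho\,\d^{-m}+\cdots$. The coefficient of $\d^{-m}$ in $\cL^*Q=Q^*\cL$ is \eqref{selfdual}.

Conversely, \eqref{selfdual} says that $(\ell\psi)\rho\phi-(-1)^m\rho\psi(\ell\phi)$ is the total derivative of a bilinear form with matrix $\bar\omega$, the Lagrange concomitant. It satisfies
\[
\bar\omega^T=(-1)^{m+1}\bar\omega,\qquad\bar\omega_{m-1,0}=\rho,\qquad\bar\omega_{ij}=0\ \text{ for }i+j\ge m .
\]
As in \eqref{green}, $\bar\omega$ solves the differential equation in \eqref{omega} with $\mathsf A$ replaced by the companion matrix of $\ell$.

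Let $\omega$ be the solution of the differential equation in \eqref{omega} whose initial value is the skew-adjoint part of $\bar\omega\,\d^{-m}$. Then $\omega$ is skew-adjoint, with leading term $\bar\omega\,\d^{-m}$. The order bounds in \eqref{omega} therefore hold for $i+j\le m$. For $m\le3$ the only remaining entry is $\omega_{22}$ with $m=3$. It is a skew-adjoint scalar operator of order at most $-4$, so its order is at most $-5$, as required. The last row of $\omega$ gives a multiplier.
\end{proof}

\subsection{Darboux-Tsarev systems}
An integrable system is of \emph{Darboux-Tsarev type} if $X^{i(\alpha)}$ depends only on the coordinates $u^{j(\beta)}$ with $j\le i$. We need three facts from \cite[Lemmas 1.11, 3.3, 3.7]{LPVG3}.
\begin{itemize}
\item[($\Gamma$1)] For any system \eqref{sys}, if $\beta\ne\alpha$ or $j=1$, then $\Gamma^{i(\alpha)}_{j(\beta)k(\alpha)}$ depends on $i,k$ only through $i-k$, and it vanishes for $i<k$.
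\item[($\Gamma$2)] For Darboux-Tsarev systems, $\Gamma^{i(\alpha)}_{j(\beta)k(\gamma)}=0$ when $i<k$.
\item[($\Gamma$3)] For Darboux-Tsarev systems, $\gamma_i:=\Gamma^{i(\alpha)}_{2(\alpha)i(\alpha)}$ does not depend on the coordinates of the other blocks.
\end{itemize}
Note that $\gamma_1=0$ by ($\Gamma$1).

\begin{proposition}\label{prop:DT}
Every Darboux-Tsarev system is of Levi type. For $m_\alpha\ge2$, up to conjugation by a function,
\[
\ell_\alpha=(\delta+\gamma_1)(\delta+\gamma_2)\cdots(\delta+\gamma_{m_\alpha}),
\]
and $\delta$ acts on the $\gamma_i$ as $\d_{2(\alpha)}$.
\end{proposition}
\begin{proof}
The matrices all of whose blocks are lower triangular form an algebra. It contains $C$, and it contains $B$ by ($\Gamma$2). The recursion in Lemma \ref{lem:split} stays inside this algebra, so $A_\alpha$ is lower triangular.

Let $J=\mathrm{diag}(1,\d^{-1},\dots,\d^{1-m})$. Then $JA_\alpha J^{-1}$ has order $0$, with leading coefficient $N+\mathrm{diag}(d_i)$, where $d_i=B^{i(\alpha)}_{i(\alpha)}$. Eliminating the first $m-1$ components from this system gives a scalar operator with coefficients in $\Psi^0$ and principal operator $(\delta-d_1)\cdots(\delta-d_m)$. This scalar operator is $\d^{1-m}\cL_\alpha\d^{m-1}$.

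By ($\Gamma$1), $d_i+\gamma_i$ is independent of $i$, so it can be removed by a conjugation. The last claim follows from ($\Gamma$3).
\end{proof}

Theorems \ref{thm:conv} and \ref{thm:dual} thus apply to all the systems for which metrics were constructed in \cite{LPVG3}. When $n>r$ those metrics involve arbitrary functions of two variables. By Theorem \ref{thm:conv}(iii), most of them belong to no Hamiltonian structure.

\section{Applications and examples}\label{sec:ex}

\subsection{Blocks of size at most two}

\begin{corollary}\label{cor:two}
An integrable system with blocks of size at most $2$ has an analytic Hamiltonian structure if and only if
\[
\frac{\d X^{1(\alpha)}}{\d u^{2(\alpha)}}=0\quad\text{for every block of size }2 .
\]
Otherwise it has no smooth Hamiltonian structure.
\end{corollary}
\begin{proof}
For $m=2$ one computes $a_{2,1}=-B^{1(\alpha)}_{2(\alpha)}$, which equals $\Gamma^{1(\alpha)}_{2(\alpha)2(\alpha)}$ by ($\Gamma$1). The component $1(\alpha)$ of $\nabla_YX=C_Y\d X$, with $Y=\d_{2(\alpha)}$, gives
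\[
\d_{2(\alpha)}X^{1(\alpha)}=-\Gamma^{1(\alpha)}_{2(\alpha)2(\alpha)}X^{2(\alpha)}.
\]
The condition is therefore necessary, by Theorem \ref{thm:nondeg}(i) applied at every point. If it holds, the system is of Levi type, and Theorems \ref{thm:conv} and \ref{thm:dual} apply.
\end{proof}

The necessity of this linear degeneracy condition goes back to \cite{VF1}. The new statement is its sufficiency.

The delta-functional reductions of the soliton gas equation consist of blocks of size $2$. Ferapontov and Pavlov \cite{FP} proved that, for any free velocity and any interaction kernel, they satisfy the above condition and are integrable. (Their commuting flows span the tangent spaces, which forces $[D_a,D_b]=0$.) We obtain the following.

\begin{corollary}
For any analytic free velocity and any analytic symmetric interaction kernel, every delta-functional reduction of the soliton gas equation has an analytic Hamiltonian structure near each point where \eqref{nondeg} holds.
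\end{corollary}

Local structures exist only for kernels of a special form \cite{VF2}, so in general the tail cannot be avoided.

\subsection{Blocks of size three}
For $m=3$, Theorems \ref{thm:nondeg} and \ref{thm:dual} cover every case, except at zeros of a function $a_{3,1}$ that does not vanish identically. A multiplier requires $a_{2,1}=a_{3,2}=0$. If in addition $a_{3,1}(p)\ne0$, it exists. If $a_{3,1}\equiv0$, it exists exactly when the curves of $\ell$ are conics.

\begin{corollary}\label{cor:three}
A Darboux-Tsarev system with blocks of size at most $3$ has an analytic Hamiltonian structure if and only if every block of size $3$ satisfies
\begin{equation}\label{conic}
2a''-3sa'-as'=a(a^2-s^2),\qquad a=\tfrac13(2\gamma_2-\gamma_3),\quad s=\gamma_3 ,
\end{equation}
where the prime is $\d_{2(\alpha)}$. Otherwise it has no smooth Hamiltonian structure.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:DT}, $\ell$ is conjugate to
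\[
\Big(\delta-\frac{s+a}2\Big)(\delta+a)\Big(\delta+\frac{s-a}2\Big)=\delta^3+w_2\delta+w_3 .
\]
This operator is skew-adjoint if and only if $w_2'=2w_3$. Expanding, we find $2w_2'-4w_3=2a''-3sa'-as'-a(a^2-s^2)$. Apply Theorems \ref{thm:conv} and \ref{thm:dual}.
\end{proof}

As a check, for the example in \cite[\S4.4.1]{LPVG3} equation \eqref{conic} reads $\epsilon_1(\epsilon_1-3)(2\epsilon_1-3)=0$. Its roots include the two values for which flat metrics were found to be possible there.

\subsubsection{An example}
Take $X=(0,1,u^3)$, that is
\[
u^1_t=0,\qquad u^2_t=u^1_x,\qquad u^3_t=u^3u^1_x+u^2_x .
\]
The non-zero Christoffel symbols are $\Gamma^3_{22}=u^3$ and $\Gamma^3_{23}=\Gamma^3_{32}=-1$. The connection is flat, so the system is of Darboux-Tsarev type, and \eqref{DNT} has infinitely many solutions. However $\ell=\delta^2(\delta-1)$, and the curve $(1:u^2:e^{u^2})$ is not a conic. Hence this system has no smooth Hamiltonian structure \eqref{Fer}, whatever the length of the tail.

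\subsection{A higher obstruction}
Self-duality is not sufficient for $m=4$. Take $X=(0,1,F(u^2),0)$. The only non-zero Christoffel symbol is $\Gamma^3_{22}=-F'$. The connection is flat and the system is of Darboux-Tsarev type. With $\lambda=0$, $\phi=F'$ and $\hbar=\d^{-1}$ we find
\[
\cL=(1+\phi\hbar)\,\delta^2\,(1+\phi\hbar)^{-1}\delta^2,\qquad\ell=\delta^4 .
\]
The curves are twisted cubics, which are self-dual.

Suppose that $Q$ is a multiplier, and write $Q^*(1+\phi\hbar)=\rho\hbar^4+(r_0+r_1\delta)\hbar^5+O(\hbar^6)$. At order $\hbar^4$, the self-adjointness of $Q^*\cL$ gives $\dot\rho=0$. At order $\hbar^5$, after adding $2\rho_\xi$ to $r_0$, it gives the operator identity
\[
(r_0+r_1\delta)\,\delta^4+\delta^4(r_0-\delta\,r_1)=2\rho\,\delta^2\phi\,\delta^2 .
\]
Apply both sides to the functions $1$ and $\eta$. This shows that $r_0-\dot r_1$ and $\eta(r_0-\dot r_1)-r_1$ are polynomials of degree at most $3$ in $\eta$. Hence so are $r_0$ and $\dot r_1$. The coefficient of $\delta^4$ gives $2r_0-5\dot r_1=2\rho\phi$, so $\phi$ has degree at most $3$. Thus for $F=(u^2)^5$ there is no smooth Hamiltonian structure.

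\section{Conclusions}
The Hamiltonian property of an integrable system \eqref{sys} is decided block by block. It is the self-adjointness of the characteristic operators up to a multiplier, and at a generic point it is a finite condition. Table 1 collects the cases in which we have made it explicit. For systems of Levi type, including all Darboux-Tsarev systems, it is necessary and sufficient for the existence of an analytic Poisson bracket of Dubrovin-Novikov-Ferapontov type.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|}
\hline
Block & A multiplier exists\\
\hline\hline
$m=1$ & always\\
\hline
$m=2$ & iff $a_{2,1}=0$ (linear degeneracy)\\
\hline
$m=3$, Levi type & iff the curves of $\ell$ are conics\\
\hline
$m\ge4$, Levi type & only if $\ell$ is self-dual; decided by \eqref{finite}\\
\hline
$m\ge3$, $a_{m,m-2}(p)\ne0$ & iff $\ord a_j\le j-2$ for all $j\ge2$\\
\hline
\end{tabular}
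\end{center}
\caption{Existence of a multiplier for a block of size $m$}
\end{table}

Two questions remain open. The first is when the formal tails of systems that are not of Levi type can be realised by convergent series. The second is whether a finite criterion holds at turning points, where only Theorem \ref{thm:main} is available in general.

\appendix
\section{Factorisation and a Goursat problem}

\begin{lemma}\label{lem:factor}
The non-turning points contain a dense open subset of $M$. A point at which the system is of Levi type is non-turning.
\end{lemma}
\begin{proof}
The coefficients of the $a_j$ are differential polynomials in the Christoffel symbols, so they are analytic on the whole chart. Fix a block and an arbitrary small box in $M$, in affine coordinates in which $\delta$ is a coordinate vector field. We shall pass to a smaller box finitely many times. In particular, we may assume that any given non-zero operator has a nowhere vanishing leading coefficient.

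For $\mu$ of order less than $1$, write $\cL=\sum b_j(\delta-\mu)^j$. For $s>0$ give the $j$-th term the weight $\ord b_j+sj$. Let $\chi_s(\zeta)$ be the polynomial formed by the leading coefficients of the terms of highest weight. Since $\ord[\delta-\mu,b]\le\ord b$, terms of highest weight multiply as if they commuted. In particular, for $s<1$, replacing $\mu$ by $\mu+c\,\d^s$ replaces $\chi_s(\zeta)$ by $\chi_s(\zeta+c)$.

Start with $\mu=0$ and $s=1$, so that $\chi_1=\zeta^m$. Suppose that $0$ is a root of $\chi_s$ of multiplicity $d\ge1$, and put
\[
s'=\max_{j<d}\frac{\ord b_j-\ord b_d}{d-j}<s .
\]
If $s'>0$, then $\chi_{s'}$ has degree $d$ and is not a monomial. On a smaller box it has a non-zero analytic root $c$ of constant multiplicity $d'\le d$. Replace $(\mu,s,d)$ by $(\mu+c\,\d^{s'},s',d')$ and repeat.

If $d'=d$, the coefficient of $\zeta^{d-1}$ in $\chi_{s'}$ is non-zero. Then $s'=\ord b_{d-1}-\ord b_d$, and no new denominator appears. So the denominators stay bounded, and after finitely many steps we reach $s'\le0$.

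At that stage all $b_d^{-1}b_j$ have order at most $0$, and negative order for $j>d$. Let $\delta_\mu(w)=\dot w-[\mu,w]$. For $w$ of order $0$, the equation $\sum b_j\delta_\mu^j(w)=0$ is a linear ordinary differential equation of order $d$ for the leading coefficient of $w$. For the other coefficients it gives inhomogeneous equations with the same left-hand side. So it has an elliptic solution on a smaller box.

Then $\cL w$ is divisible on the right by $\delta-\mu$. Hence $\cL$ is divisible on the right by $w(\delta-\mu)w^{-1}=\delta-\mu_1$, where $\ord\mu_1<1$. The quotient is monic and has $\chi_1=\zeta^{m-1}$, so we can iterate. Finally, shrink the box so that every $\mu_i+\mu_j^*$ of positive order is elliptic, and repeat the construction for the other blocks. All points of the resulting box are non-turning.

For a block of Levi type, work with germs on $\Sigma$ at $p$. Only the last step is needed, with $\mu=0$ and $d=m$, and $w$ can be chosen elliptic at $p$. Then $\mu_1\in\Psi^0$ and the quotient is again of Levi type.
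\end{proof}

The second lemma is a variant of the classical theorem on the analytic Goursat problem, cf.\ \cite[\S5.1]{Ho}.

\begin{lemma}\label{lem:goursat}
Consider \eqref{kernel} with $a=2$, in the variables $\xi$, $\eta$ and $z=\xi-\xi'$. It has a unique formal power series solution with prescribed $K^o|_{z=0}$ and $K^d|_{\eta=0}$. The solution converges if the data do.
\end{lemma}
\begin{proof}
In these variables the equation is
\[
K^o_z=\ad^{-1}\big(K^o_\eta-CK^o_\xi\big)+\cdots,\qquad K^d_\eta=\ad K^d_z+CK^d_\xi+\cdots,
\]
where the dots contain no derivatives of $K$. Suppose that the homogeneous parts of $K$ of degree less than $k$ are known. The part of degree $k$ of $K^o$ is then determined by induction on the power of $z$, and that of $K^d$ by induction on the power of $\eta$. This proves formal existence and uniqueness.

For convergence, subtract the data, so that they become zero and the dots become affine in $K$. A constant diagonal change of frame replaces $N$ by $\varepsilon N$. Let $c_0$ bound the maximal row sums of $C$, $\ad^{-1}$ and $\ad^{-1}C$ for all small $\varepsilon$. On diagonal blocks the row sums of $\ad$ are at most $2\varepsilon$.

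Choose $\varrho\ge1$ with $c_0(\varrho+1)\le\varrho^2/2$ and $c_0\le\varrho/4$, and then choose $\varepsilon\le1/(8\varrho)$. Put $\theta=\xi+\varrho\eta+\varrho^2z$. Let $\varphi(\theta)=c_1/(1-\theta/\theta_0)$ majorise, in each equation, the sum of the majorants of the coefficients in the dots. Define an analytic function $\Phi(\theta)$ by
\[
\Phi'=2\varphi\,(\Phi+1),\qquad\Phi(0)=0 .
\]
Then, coefficientwise,
\[
\d_z\Phi\gg c_0(\d_\eta\Phi+\d_\xi\Phi)+\varphi(\Phi+1),\qquad\d_\eta\Phi\gg2\varepsilon\,\d_z\Phi+c_0\,\d_\xi\Phi+\varphi(\Phi+1).
\]
The induction that determines $K$ now shows that $\Phi$ majorises all its entries.
\end{proof}

\end{document}
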